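\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\def\qed{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\vskip0.25cm\noindent{\bf #1}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Bounded solutions for Duffing equations\\ with nonsmooth periodic perturbations:\\[1mm] the sharp regularity threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the equations $\ddot x+\sum_{j=0}^{2n+1}p_j(t)x^j=0$ with periodic coefficients and $p_{2n+1}>0$, and we determine how much smoothness in time guarantees that all solutions are bounded. This question, a part of Littlewood's boundedness problem, goes back to Dieckerhoff and Zehnder (1987). The critical number of derivatives for the coefficient of $x^j$ is $s_j=(j-1)/n-1/2$. If the coefficients are integrable and $p_j\in H^{s_j}$ for $j\ge2$, then every solution is bounded. Conversely, for each $j\ge 2$ we construct a coefficient of critical regularity for which a solution escapes to infinity; it belongs to the H\"older--Zygmund class of order $s_j$ when $s_j>0$. In particular, continuity of $p_j$ is sufficient if and only if $j\le 1+n/2$. The proofs rest on a mean square estimate for the bifurcation functions of a whole family of cycles and on a topological argument of stretching along paths.
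\end{abstract}

\vskip0.5cm\noindent{\bf 1. Introduction}

\noindent Dieckerhoff and Zehnder in \cite{DZ} proved that every solution of
\begin{equation}\label{eq}
\ddot x+\sum_{j=0}^{2n+1}p_j(t)x^j=0,\qquad p_j(t+1)=p_j(t),\quad n\ge1,
\end{equation}
is bounded, provided that $p_{2n+1}=1$ and the other coefficients are sufficiently smooth. The boundedness problem for periodically perturbed superlinear oscillators had been posed by Littlewood \cite{Lit}. Its first positive answer, due to Morris \cite{Mor}, concerned $\ddot x+2x^3=p(t)$ and required no derivative of $p$. Dieckerhoff and Zehnder asked whether smoothness in $t$ really matters for (\ref{eq}) or is only needed by the proof.

The analogous question for periodic solutions has been widely studied. The classical results of Malkin \cite{Mal}, Loud \cite{Loud} and Melnikov \cite{Mel} on the perturbation of a cycle of an autonomous system use a bifurcation function and the implicit function theorem. Makarenkov and Nistri \cite{MN}, whose paper is our starting point, showed by degree theory that for a planar limit cycle continuous perturbations can be allowed. They also showed that functions of the same kind measure the displacement of the perturbed solutions across the cycle. Boundedness for (\ref{eq}) is a global form of this problem: there is now an unbounded family of cycles, and one asks whether the displacements across them can add up. Here nonsmoothness does change the answer.

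Let us recall what is known. Liu \cite{Liu} proved boundedness for $\ddot x+x^{2n+1}+p_1(t)x+p_0(t)=0$ with continuous $p_0,p_1$. For general polynomial potentials Laederich and Levi \cite{LL} reduced the smoothness to $C^{5+\varepsilon}$, and Wang and You \cite{WY} and Yuan \cite{Y1,Y2} reduced it to two derivatives. In the other direction, Levi and You \cite{LY} and Wang \cite{W} obtained unbounded solutions with a continuous coefficient $p_j$ in the range $j\ge n+2$. Finally, it is stated in \cite{Y3} that, for $p_{2n+1}=1$, it is enough to have $p_j\in L^1$ for $j\le n$ and $p_j\in C^\alpha$, $\alpha>1-1/n$, for $n<j\le2n$. That statement cannot hold: Theorem~3 below, with $j=2n$, contradicts it for every $n$.

Here we find the exact threshold for every $n$ and every coefficient, the leading one included. Put
\begin{equation}\label{sj}
\gamma_j=\frac{j-1}{n},\qquad s_j=\gamma_j-\frac12 ,
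\end{equation}
and for a $1$-periodic integrable function $p$ with Fourier coefficients $\hat p(k)$ let
\begin{equation}\label{semi}
[p]_\gamma=\limsup_{N\to\infty}\Big(\frac1N\sum_{1\le k\le N}k^{2\gamma}|\hat p(k)|^2\Big)^{1/2}.
\end{equation}
We prove that all solutions of (\ref{eq}) are bounded if $[p_j]_{\gamma_j}$ is small for $2\le j\le 2n+1$. This is the case when $p_j$ belongs to the Sobolev space $H^{s_j}$. We also prove that for none of these $j$ can ``small'' be replaced by ``finite''. As a consequence, all solutions of
\begin{equation}\label{one}
\ddot x+x^{2n+1}+p(t)x^j=0
\end{equation}
are bounded for every periodic $p\in C^\alpha$ (with $1+p>0$ if $j=2n+1$) if and only if
$$
\alpha>s_j\qquad\mbox{or}\qquad\alpha=s_j\in\{0,1\}.
$$
For instance, the threshold is $1/2$ for $\ddot x+x^3+p(t)x^2=0$. It is $3/2$ for $\ddot x+a(t)x^{2n+1}=0$, so that this equation may have unbounded solutions with $a$ positive, periodic and continuously differentiable.

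The number $s_j$ has a simple meaning. A solution of amplitude $N^{1/n}$ has frequency of order $N$. The bifurcation function of the corresponding cycle predicts that in one period the term $p(t)x^j$ changes the frequency by about $N^{\gamma_j}|\hat p(k)|$, with $k$ of order $N$. Consecutive resonances are at distance of order one. Hence, as in Chirikov's overlap criterion \cite{Chi}, it is this absolute change, and not the relative change of the amplitude, that has to be small. Our main observation is that it need not be small for all cycles. A single good cycle produces an invariant curve, so it is enough to estimate the bifurcation functions in the mean square over the cycles, and this gains half a derivative. Conversely, to destroy all the invariant curves one must act on all frequencies at once. We do it with a sum of oscillations whose frequencies sweep consecutive intervals. The period map then behaves at infinity like a standard map with a large parameter. Limit maps of this type were used by de Simoi and Dolgopyat \cite{DD} for piecewise smooth Fermi--Ulam models.

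Section~2 contains the positive results. Theorem~1 gives invariant curves for a general family of cycles under a perturbation which is only square integrable in time, and Theorem~2 is the boundedness theorem for (\ref{eq}). The only deep result we use is Moser's twist theorem. Section~3 is devoted to the example which proves sharpness (Theorem~3) and to the resulting characterization (Corollary~2).

\vskip0.5cm\noindent{\bf 2. Main results.}

\noindent We first study, for $t\in[0,1]$ and a large parameter $N$, the system
\begin{equation}\label{sys}
\dot\theta=K_I,\quad \dot I=-K_\theta,\qquad K(\theta,I,t)=Nh(I,t)+G(\theta,I,t),
\end{equation}
under the following condition, in which $0<w\le1/10$ and $M\ge1$ are fixed.

\vskip0.2cm\noindent
$(A)-$ the functions $h$ and $G$ are measurable in $t$, holomorphic in $(\theta,I)$ on
$$\Omega=\{|\Im\theta|<5w,\ {\rm dist}(I,[1,2])<5w\},$$
$2\pi$-periodic in $\theta$ and real for real arguments. On $\Omega$ we have $|h|\le M$ and $|G|\le u(t)$, where $u\in L^1(0,1)$. For real $I$ we have $h_{II}\ge1/M$.

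\vskip0.2cm\noindent
Solutions are understood in the sense of Carath\'eodory, and $\|\cdot\|_q$ is the norm of $L^q(0,1)$. By $c,C$ we denote positive constants, independent of $N$, which may change from line to line. Up to the end of the proof of Theorem~1 they depend only on $w$ and $M$. We write $a\asymp b$ for $cb\le a\le Cb$.

For a real $I_0$ we define
\begin{equation}\label{f}
\Theta(t)=N\int_0^th_I(I_0,\tau)\,d\tau,\qquad
f(t,\varphi)=-N\int_0^tG_\theta(\varphi+\Theta(\tau),I_0,\tau)\,d\tau .
\end{equation}
If $h$ does not depend on $t$ and the cycle $I=I_0$ is resonant, then $f(1,\cdot)/N$ is its Malkin--Melnikov bifurcation function. We measure $f$ by
$$
F(t)=\sup_{|\Im\varphi|\le3w}|f(t,\varphi)|,\qquad
\eta=\Big(F(1)^2+\int_0^1F^2\,dt\Big)^{1/2},\qquad
\zeta=\frac1N+\int_0^1(1+F)u\,dt .
$$
All these quantities depend on $I_0$.

\head{Theorem 1.} {\it Assume $(A)$ with $u\in L^2(0,1)$. There is $C_0=C_0(w,M)$ such that, for $N\ge C_0$, the following holds for all $I_0\in[1,2]$ outside a set of measure at most $C_0N\|u\|_2^2$. The time-one map of (\ref{sys}) has a closed invariant curve which lies in the annulus $|I-I_0|\le1/N$ and winds once around it. The solutions starting on this curve satisfy $|I(t)-I_0|\le w$ for $t\in[0,1]$.}

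\vskip0.2cm\noindent The proof uses two lemmas. The first is a form of the $L^2$ estimate for oscillatory integral operators, see H\"ormander \cite{Hor}. It needs no regularity in $t$, because the integrations by parts are made with respect to the action.

\head{Lemma 1.} {\it Under the assumptions of Theorem~1 we have $\displaystyle\int_1^2\eta^2\,dI_0\le CN\|u\|_2^2$.}

\head{Proof.} Write $G_\theta=\sum_{m\ne0}g_m(I,t)e^{im\theta}$. By the Cauchy estimates, $g_m$ and its first two derivatives in $I$ are bounded by $Cu(t)e^{-4w|m|}$ on $[1-w,2+w]$. Fix $t\in[0,1]$ and $m\neq0$. Writing $\Theta(\tau,I)$ for the function in (\ref{f}) with $I_0=I$, put
$$
A_m(I)=\int_0^tg_m(I,\tau)e^{im\Theta(\tau,I)}\,d\tau .
$$
Let $\chi\ge0$ be smooth, equal to $1$ on $[1,2]$ and supported in $(1-w,2+w)$. Then $\int\chi|A_m|^2dI=\int_0^t\int_0^tk(\tau,\tau')\,d\tau\,d\tau'$, where
$$
k(\tau,\tau')=\int\chi(I)g_m(I,\tau)\overline{g_m(I,\tau')}\,e^{imN(\tau-\tau')\psi(I)}\,dI,\qquad
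\psi(I)=\frac1{\tau-\tau'}\int_{\tau'}^\tau h_I(I,y)\,dy .
$$
By $(A)$ we have $\psi'\ge1/M$ and $|\psi''|+|\psi'''|\le C$ on the support of $\chi$. The trivial estimate and two integrations by parts in $I$ give
$$
|k(\tau,\tau')|\le Ce^{-8w|m|}\,\frac{u(\tau)u(\tau')}{(1+N|\tau-\tau'|)^2}.
$$
Since $2u(\tau)u(\tau')\le u(\tau)^2+u(\tau')^2$, it follows that
$$\|A_m\|_{L^2(1,2)}\le Ce^{-4w|m|}N^{-1/2}\|u\|_2.$$
Now $F(t)\le N\sum_{m\ne0}e^{3w|m|}|A_m(I_0)|$. Minkowski's inequality yields $\int_1^2F(t)^2dI_0\le CN\|u\|_2^2$ for every $t\in[0,1]$, and the lemma follows.\qed

\vskip0.2cm\noindent The second lemma shows that $f(1,\cdot)$ governs the motion near the cycle as soon as $\eta$ and $\zeta$ are small, even if $N\|u\|_1$ is large. We use the variables
\begin{equation}\label{loc}
\theta=\Theta(t)+\varphi,\qquad I=I_0+\rho/N,
\end{equation}
and we put $\kappa=\int_0^1h_{II}(I_0,t)\,dt\in[1/M,C]$.

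\head{Lemma 2.} {\it Assume $(A)$. There are $\rho_*,\eta_0\in(0,1]$, depending only on $w$ and $M$, with the following property. Let $I_0\in[1,2]$ and $\eta,\zeta\le\eta_0$. Then, for complex initial data with $|\Im\varphi_0|\le w$ and $|\rho_0|\le\rho_*$, the solution of (\ref{sys}) exists on $[0,1]$, depends holomorphically on $(\varphi_0,\rho_0)$, and satisfies $|I(t)-I_0|\le w$ and
\begin{align}
|\varphi(1)-\varphi_0-\kappa\rho_0|&\le C(\eta+\zeta),\label{m1}\\
|\rho(1)-\rho_0-f(1,\varphi_0)|&\le C(\eta|\rho_0|+\eta^2+\zeta).\label{m2}
\end{align}}
\noindent{\bf Proof.} Choose $\rho_*$ so that $\rho_*h_{II}\le w/2$ on $[1,2]$. Consider the maximal interval of time on which $|\Im\varphi|\le2w$ and $|I-I_0|\le w$. There $|\dot I|\le Cu$, whence $|I-I_0|\le C\zeta$. Taylor's formula then gives
\begin{equation}\label{ode}
\dot\varphi=h_{II}(I_0,t)\rho+O(\zeta|\rho|+u),\qquad
\dot\rho=f_t(t,\varphi)+O(u|\rho|).
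\end{equation}
The function $\sigma(t)=\rho(t)-f(t,\varphi(t))$ is absolutely continuous and $\sigma(0)=\rho_0$. We have $|\rho|\le|\sigma|+F$ and, by the Cauchy estimate, $|f_\varphi|\le CF$. Therefore
$$
|\dot\sigma|\le CF|\dot\varphi|+Cu|\rho|\le C(F+u)|\sigma|+C(F^2+Fu).
$$
Since $\int_0^1(F+u)\le\eta+\zeta$ and $\int_0^1(F^2+Fu)\le\eta^2+\zeta$, Gronwall's lemma implies
\begin{equation}\label{sig}
|\sigma(t)-\rho_0|\le C(\eta|\rho_0|+\eta^2+\zeta).
\end{equation}
In particular $|\rho(t)-\rho_0|\le F(t)+C(\eta+\zeta)$. Integrating the first equation in (\ref{ode}) we get
$$
\Big|\varphi(t)-\varphi_0-\rho_0\int_0^th_{II}(I_0,\tau)\,d\tau\Big|\le C(\eta+\zeta).
$$
If $\eta_0$ is small, we thus have $|\Im\varphi|\le7w/4$ and $|I-I_0|\le w/2$. So the maximal interval is $[0,1]$, the dependence on the data is holomorphic, and (\ref{m1}) holds. Finally,
$$|f(1,\varphi(1))-f(1,\varphi_0)|\le C\eta|\varphi(1)-\varphi_0|\le C\eta(|\rho_0|+\eta+\zeta),$$
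which together with (\ref{sig}) proves (\ref{m2}).\qed

\head{Proof of Theorem 1.} We use the analytic twist theorem, see Moser \cite{Mos} and Siegel and Moser (\cite{SM}, \S\S 32--34), in the following form.

{\it Given $w,\rho_*,\kappa>0$ and $\vartheta\in\R$, there is $\delta_*>0$ with this property. Let
$$(\varphi,\rho)\mapsto(\varphi+\vartheta+\kappa\rho+U_1(\varphi,\rho),\ \rho+U_2(\varphi,\rho)),$$
where $U_1,U_2$ are $2\pi$-periodic in $\varphi$, real for real arguments, holomorphic and bounded by $\delta_*$ for $|\Im\varphi|<w$, $|\rho|<\rho_*$. If this map preserves $\oint\rho\,d\varphi$ along closed real curves, then it maps onto itself a closed curve winding once around the real annulus $|\rho|<\rho_*$.}

Only $\vartheta$ modulo $2\pi$ matters, and small changes of $\vartheta$ and $\kappa$ can be absorbed in $U_1$. By compactness, one $\delta_*$ serves for all $\vartheta\in\R$ and all $\kappa\in[1/M,C]$.

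The time-one map of the Hamiltonian system (\ref{sys}) preserves $\oint I\,d\theta$, and hence $\oint\rho\,d\theta$. By Lemma~2, in the variables $(\theta,\rho)$ it has the above form with $\vartheta=\Theta(1)$ and $|U_1|+|U_2|\le C(\eta+\zeta)$. So there is $\eta_1\in(0,\eta_0]$, depending only on $w$ and $M$, such that the conclusion holds at $I_0$ whenever $\eta,\zeta\le\eta_1$.

By Lemma~1, the set where $\eta>\eta_1$ has measure at most $C\eta_1^{-2}N\|u\|_2^2$. Take $C_0\ge\max\{C\eta_1^{-2},3/\eta_1\}$. We may suppose $C_0N\|u\|_2^2<1$, since otherwise there is nothing to prove. Then $\|u\|_2\le1/C_0$, and wherever $\eta\le\eta_1$ we also have $\zeta\le1/N+(1+\eta)\|u\|_2\le3/C_0\le\eta_1$.\qed

\head{Remark 1.} {\it Consider a Hamiltonian $h(I)+\varepsilon G(\theta,I,t)$, where $|G|\le1$ on $\Omega$ and $G$ is measurable and $T$-periodic in $t$, with $T$ large. Rescaling time gives $N=T$ and $u=\varepsilon T$. Thus there are invariant curves near all cycles except a set of measure $O(\varepsilon^2T^3)$. A direct application of the twist theorem near a given cycle would require $\varepsilon T^2$ to be small.}

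\vskip0.3cm\noindent We come to the boundedness theorem. For a solution of (\ref{eq}) we put $E=\dot x^2+x^{2n+2}$.

\head{Theorem 2.} {\it Let $n\ge1$ and $0<a_-\le a_+$. There is $\delta=\delta(n,a_-,a_+)>0$ with the following property. Let $p_0,\dots,p_{2n+1}$ be real, $1$-periodic and integrable on $[0,1]$, let $p_{2n+1}$ be continuous with values in $[a_-,a_+]$, and assume that
\begin{equation}\label{hyp}
[p_j]_{\gamma_j}\le\delta\qquad\mbox{for }2\le j\le2n+1 .
\end{equation}
Then every solution of (\ref{eq}) is defined and bounded on $\R$. More precisely, $\sup_\R E\le C(1+\inf_\R E)$, where $C$ does not depend on the solution.}

\vskip0.2cm\noindent To reduce (\ref{eq}) to the form (\ref{sys}) we first make the scaling
\begin{equation}\label{scale}
x=N^{1/n}X,\qquad\dot x=N^{1+1/n}Y,\qquad\mbox{so that}\quad E=N^{2+2/n}(Y^2+X^{2n+2}).
\end{equation}
It gives the system with Hamiltonian $NH(X,Y,\tilde p(t))$, where
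$$
H(X,Y,b)=\frac{Y^2}2+\sum_{j=0}^{2n+1}b_j\frac{X^{j+1}}{j+1},\qquad\tilde p_j=N^{\gamma_j-2}p_j .
$$
We shall split $\tilde p$ into a slow and a fast part. The slow part is too large to be treated as a perturbation. It is handled by two steps of the classical adiabatic normalization. Let $B_0=\{(0,\dots,0,a):a_-\le a\le a_+\}\subset\R^{2n+2}$.

\head{Lemma 3.} {\it There are a compact convex neighborhood $Z$ of $B_0\times\{0\}$ in $\R^{2n+2}\times\R^{2n+2}$, canonical embeddings $\Psi_z:(\R/2\pi\mathbb Z)\times[1/2,3]\to\R^2\setminus\{0\}$, $z\in Z$, and functions $h(I,z)$, $G_j(\theta,I,z)$, $G_{jk}(\theta,I,z)$, all real analytic in $(\theta,I,z)$, such that:

1) $h_I>0$, $h_{II}>0$, and the curves $\Psi_z(\cdot,I)$ wind once around the origin. For $z=(b,0)$, $(\theta,I)$ are the action-angle variables of $H(\cdot,\cdot,b)$, with $\theta=0$ on the positive $X$-axis.

2) Let $b(t)$ be of class $C^2$ with $z(t)=(b(t),\dot b(t)/N)\in Z$, and let $Q$ be a polynomial in $X,Y$ with coefficients integrable in $t$. Then the substitution $(X,Y)=\Psi_{z(t)}(\theta,I)$ transforms the Hamiltonian $NH(X,Y,b(t))+Q(X,Y,t)$ into
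\begin{equation}\label{nf}
Nh(I,z)+\frac1N\sum_j\ddot b_jG_j(\theta,I,z)+\frac1N\sum_{j,k}\dot b_j\dot b_kG_{jk}(\theta,I,z)+Q(\Psi_z(\theta,I),t),\qquad z=z(t).
\end{equation}}
\noindent{\bf Proof.} Let $\Phi_y$ be the action-angle maps of a family of analytic Hamiltonians depending analytically on a parameter $y$, on an annulus of regular closed level curves. The vector field $-(D\Phi_y)^{-1}\partial_{y_j}\Phi_y$ has zero divergence. Its flux through a circle $I={\rm const}$ also vanishes, because the action of the image of that circle is $I$ for all $y$. So this field has a single-valued analytic Hamiltonian $S_j(\theta,I,y)$, which we normalize by $S_j(0,1,y)=0$. If $y$ depends on $t$, the substitution $\Phi_{y(t)}$ adds $\sum_j\dot y_jS_j$ to the transformed Hamiltonian. We apply this remark twice.

For $b\in B_0$ all the nonzero orbits of $H(\cdot,\cdot,b)$ are closed. By homogeneity, $H$ is a positive multiple of $I^{(2n+2)/(n+2)}$, and this function has positive first and second derivatives. For $b$ near $B_0$ the orbits with action in $[1/4,4]$ persist. We obtain action-angle maps $\Phi^1_b$, with the angle measured from the positive $X$-axis, and a Hamiltonian $h^1(I,b)$. The substitution $\Phi^1_{b(t)}$ transforms $NH$ into $N$ times
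\begin{equation}\label{first}
h^1(I,b)+\sum_j\beta_jS^1_j(\theta,I,b),\qquad\beta=\dot b/N .
\end{equation}

Now regard (\ref{first}) as an autonomous Hamiltonian with parameter $z=(b,\beta)$. Since $h^1_I>0$, its level curves are graphs over $\theta$ when $\beta$ is small. Let $\Phi^2_z$ be its action-angle map, with action $\frac1{2\pi}\oint I\,d\theta$ and angle measured from $\theta=0$, and let $h(I,z)$ be the resulting Hamiltonian. For $\beta=0$ the map $\Phi_z^2$ is the identity and $h=h^1$. So 1) holds for $\Psi_z=\Phi^1_b\circ\Phi^2_z$ if $Z$ is small.

The substitution $\Phi^2_{z(t)}$ adds terms $\sum_j\dot\beta_jG_j+\sum_j\dot b_jS^2_j$. Since $\Phi^2_{(b,0)}$ does not depend on $b$, the functions $S^2_j$ vanish for $\beta=0$. Hence $S_j^2=\sum_k\beta_kG_{jk}$ with analytic $G_{jk}$, and (\ref{nf}) follows.\qed

\vskip0.2cm\noindent By compactness there are $w$ and $M$, depending only on $n$ and $a_\pm$, such that $\Psi_z,h,G_j,G_{jk}$ and their first derivatives in $z$ are holomorphic and bounded by $M$ on $\Omega$, and $h_{II}\ge1/M$ for real $I$, for all $z\in Z$. Thus (\ref{nf}) satisfies $(A)$. The next lemma provides the splitting.

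\head{Lemma 4.} {\it Let $0\le\gamma\le2$ and let $p$ be $1$-periodic and integrable, with $[p]_\gamma<\infty$. Put
$$b(t)=N^{\gamma-2}\sum_{|k|\le N}\hat p(k)e^{2\pi ikt},$$
and let $R$ be the primitive of $N^{\gamma-2}p-b$ having zero mean. Then, as $N\to\infty$,
\begin{equation}\label{split}
N^{-1}\|\ddot b\|_2+N^2\|R\|_2\le\big(C[p]_\gamma+o(1)\big)N^{-1/2},\qquad\|\dot b\|_\infty=O(\log N),\qquad N\|R\|_\infty\to0,
\end{equation}
where $C$ is an absolute constant. Moreover, $b\to0$ uniformly if $\gamma<2$, and $b\to p$ uniformly if $\gamma=2$ and $p$ is continuous.}

\head{Proof.} Since $\gamma\le 2$, Parseval's identity gives
$$\|\ddot b\|_2^2\le C\sum_{1\le k\le N}k^{2\gamma}|\hat p(k)|^2\le CN([p]_\gamma^2+o(1)).$$
By (\ref{semi}) and the Cauchy--Schwarz inequality we have, as $\lambda\to\infty$,
\begin{equation}\label{dy}
\sum_{\lambda<k\le2\lambda}|\hat p(k)|^2\le2\lambda^{1-2\gamma}([p]_\gamma^2+o(1)),\qquad
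\sum_{\lambda<k\le2\lambda}|\hat p(k)|=O(\lambda^{1-\gamma}).
\end{equation}
Using the first estimate for $\lambda=N,2N,4N,\dots$ we obtain
$$\|R\|_2^2\le CN^{2\gamma-4}\sum_{k>N}k^{-2}|\hat p(k)|^2\le CN^{-5}([p]_\gamma^2+o(1)).$$
By the second estimate, each of the $O(\log N)$ dyadic blocks below $N$ contributes $O(N^{\gamma-2}\lambda^{2-\gamma})=O(1)$ to $\|\dot b\|_\infty$ and $O(N^{\gamma-2}+N^{-1})$ to $\|b\|_\infty$. For $\gamma=2$ the same estimate shows that the Fourier series of $p$ converges absolutely. This proves the assertions on $\dot b$ and $b$.

If $\gamma>0$, then (\ref{dy}) gives $\|R\|_\infty\le CN^{\gamma-2}\sum_{k>N}|\hat p(k)|/k=O(N^{-2})$. If $\gamma=0$, then $\|R\|_\infty\le N^{-2}\|p\|_1+\|b\|_2=O(N^{-3/2})$.\qed

\head{Proof of Theorem 2.} By the Riemann--Lebesgue lemma, $[p_0]_0=[p_1]_0=0$. For $j\ge1$ apply Lemma~4 to $p_j$ with $\gamma=\gamma_j$. For $j=0$ apply it with $\gamma=0$ and multiply the result by $N^{-1/n}$. We get
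$$\tilde p_j=b_j+\dot R_j,\qquad 0\le j\le 2n+1,$$
with $1$-periodic $b_j$ and $R_j$ satisfying (\ref{split}). Since $\gamma_j<2$ for $j\le2n$ and $\gamma_{2n+1}=2$, we have $z(t)=(b(t),\dot b(t)/N)\in Z$ for all $t$ when $N$ is large.

Let $P(X,t)=\sum_jR_j(t)X^j$ and $\widetilde Y=Y+NP(X,t)$. Then
$$
\dot X=N(\widetilde Y-NP),\qquad\dot{\widetilde Y}=-N\sum_jb_jX^j+N^2P_X\,(\widetilde Y-NP).
$$
This system has the Hamiltonian
$$
NH(X,\widetilde Y,b(t))+Q,\qquad Q=-N^2P\widetilde Y+\tfrac12N^3P^2 .
$$
We substitute $(X,\widetilde Y)=\Psi_{z(t)}(\theta,I)$. By Lemma~3, and since $N\|R\|_\infty\le1$ for large $N$, we arrive at a system which satisfies $(A)$ with
$$
u=C\big(N^{-1}|\ddot b|+N^{-1}|\dot b|^2+N^2|R|\big).
$$
From (\ref{hyp}) and (\ref{split}) we get $N\|u\|_2^2\le C\delta^2+o(1)$, where $C$ depends only on $n$ and $a_\pm$. Choose $\delta$ so that $C_0C\delta^2\le1/2$. Then, for every large $N$, Theorem~1 provides an invariant curve of the time-one map.

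All our substitutions are continuous and $1$-periodic in $t$. Hence the solutions of (\ref{eq}) starting on this curve exist on $\R$, and at time $t$ they form a closed curve $\Gamma_t$ in the $(x,\dot x)$-plane, with $\Gamma_{t+1}=\Gamma_t$. By Lemma~3 and the relation $N\|R\|_\infty\to0$, the curve $\Gamma_t$ winds once around the origin, and
$$
c_1N^{2+2/n}\le E\le C_1N^{2+2/n}\qquad\mbox{on }\Gamma_t,
$$
with $c_1,C_1>0$ independent of $N$ and $t$.

Let $x$ be any solution and let $t_0$ be a point of its domain. Choose $N$ large enough for the above construction and such that
$$E(t_0)<c_1N^{2+2/n}\le C(1+E(t_0)).$$
The winding number of $\Gamma_t$ around $(x(t),\dot x(t))$ is nonzero at $t=t_0$. By uniqueness this point never belongs to $\Gamma_t$, so the winding number is constant. It follows that $E(t)\le C_1N^{2+2/n}$ as long as the solution exists. Therefore the solution is global and satisfies the stated bound.\qed

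\head{Corollary 1.} {\it Let the coefficients of (\ref{eq}) be integrable, with $p_{2n+1}$ continuous and positive. Assume that for every $j\ge2$ one of the following conditions holds:

1) $p_j\in H^{s_j}$, that is $\sum_{k\ge1}k^{2s_j}|\hat p_j(k)|^2<\infty$;

2) $j\le1+n/2$ and $p_j\in L^{q_j}$, where $q_j=n/(n+1-j)$.

\noindent Then all solutions of (\ref{eq}) are bounded.}

\head{Proof.} In both cases $[p_j]_{\gamma_j}=0$. In case 1) this is Kronecker's lemma, because $2\gamma_j=2s_j+1$. In case 2) we have $1<q_j\le2$, and the conjugate exponent is $1/\gamma_j$. The Hausdorff--Young inequality gives $\hat p_j\in\ell^{1/\gamma_j}$. By H\"older's inequality,
$$
\frac1N\sum_{k_0<k\le N}k^{2\gamma_j}|\hat p_j(k)|^2\le\Big(\sum_{k>k_0}|\hat p_j(k)|^{1/\gamma_j}\Big)^{2\gamma_j},
$$
and the right hand side tends to zero as $k_0\to\infty$.\qed

\vskip0.5cm\noindent{\bf 3. An example.}

\noindent We now fix $j$ with $2\le j\le2n+1$ and write $\gamma=\gamma_j$, $s=s_j$. For $0<s<2$ let $C^s_*$ be the H\"older--Zygmund class of the continuous periodic functions such that
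$$|p(t+y)-2p(t)+p(t-y)|\le C|y|^s.$$
It coincides with $C^s$ if $s\ne1$, and it is contained in $C^\alpha$ for every $\alpha<s$.

\head{Theorem 3.} {\it There is a $1$-periodic integrable function $p$ with $[p]_\gamma<\infty$ such that (\ref{one}) has a solution on $[0,\infty)$ satisfying
$$E(t)\asymp(1+t)^{2+2/n}.$$
If $s>0$, then $p\in C^s_*$. If $s\le0$, then $p\in L^q$ for all $q<q_j$. If $j=2n+1$, then $|p|\le1/2$.}

\vskip0.2cm\noindent Up to a change of scale, the coefficient $p$ will consist of a pulse $\mu v$ on $[0,1]$ followed by a long interval on which $p=0$. We first define $v$.

Apply Lemma~3 with $a_-=a_+=1$, and put $b_*=(0,\dots,0,1)$, $z_*=(b_*,0)$ and $\omega=h_I(1,z_*)$. Let $V(\theta,I,z)$ be the function $X^{j+1}/(j+1)$ composed with $\Psi_z$, and write
$$V_\theta(\theta,1,z)=\sum_{m\ne0}g_m(z)e^{im\theta}.$$
The function $V(\cdot,1,z_*)$ is not constant and has a zero of order $j+1\ge3$. A nonconstant function of the form $a_0+a_1\cos(m\theta+\theta_0)$ has no such zero. So there are integers $1\le m_1<m_2$ with $g_{m_1}(z_*)\ne0$ and $g_{m_2}(z_*)\ne0$. Put
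$$\Lambda=(m_2/m_1)^2,\qquad L=\log\Lambda .$$
Fix a smooth function $\chi$ with compact support in $(0,1)$ and equal to $1$ on $[1/8,7/8]$. For $0<t\le1$ define
\begin{align}
v(t)&=\sum_{l\ge0}v_l(t),\quad v_l(t)=\Lambda^{-ls}\chi(t)\cos(\Lambda^{l+t}),&&\mbox{if }s>0,\label{v1}\\
v(t)&=t^{\gamma-1},&&\mbox{if }s\le0.\label{v2}
\end{align}

On the punctured $(x,\dot x)$-plane we use the coordinates $(\theta,\nu)$ in which $\ddot x+x^{2n+1}=0$ reads $\dot\theta=\omega\nu$, $\dot\nu=0$, with $\theta=0$ on the positive $x$-axis. We have $h_I(I,z_*)=\omega I^{n/(n+2)}$. Hence, under (\ref{scale}), the point $\Psi_{z_*}(\theta,I)$ has the same angle $\theta$ and
\begin{equation}\label{nu}
\nu=NI^{n/(n+2)}.
\end{equation}
In particular $E\asymp\nu^{2+2/n}$. The next result says that the pulse can move the frequency up or down by a fixed amount at every large amplitude.

\head{Proposition 1.} {\it For every sufficiently small $\mu>0$ there are $d,N_0>0$ such that the following holds for all real $N\ge N_0$. The solutions of (\ref{one}) with $p=\mu v$ and $|\nu(0)-N|\le d$ exist on $[0,1]$ and satisfy $E\asymp N^{2+2/n}$ there. Moreover, there are real numbers $\vartheta_N,\theta_N^+,\theta_N^-$ such that:

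1) $\theta(1)$ has a lift, continuous in $(\theta(0),\nu(0))\in\R\times[N-d,N+d]$, for which $|\theta(1)-\theta(0)-\vartheta_N|\le1$;

2) $\pm(\nu(1)-N)\ge2d$ whenever $\theta(0)=\theta_N^\pm$ modulo $2\pi$.}

\vskip0.2cm\noindent We derive it from an estimate of the bifurcation function.

\head{Lemma 5.} {\it There are $c,C>0$ such that the following holds for all small $\mu>0$ and all large $N$. Equation (\ref{one}) with $p=\mu v$ is transformed on $[0,1]$, by (\ref{scale}) and a substitution of Lemma~3 with $z(0)=z(1)=z_*$, into a system satisfying $(A)$ with $\|u\|_1\le CN^{-1/2}$. For this system and $I_0=1$ we have
\begin{equation}\label{kick}
\sup_{[0,1]}F\le C\mu,\qquad\max_{\varphi\in\R}f(1,\varphi)\ge c\mu,\qquad\min_{\varphi\in\R}f(1,\varphi)\le-c\mu .
\end{equation}}
\noindent{\bf Proof.} The constants in this proof are independent of $\mu$, $N$ and the summation indices. The real function $f(1,\cdot)$ has zero mean, so its positive and negative parts both have mean at least half the modulus of any of its Fourier coefficients. For the last two inequalities in (\ref{kick}) it is therefore enough to find one coefficient of modulus at least $c\mu$.

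\vskip0.1cm\noindent{\it The case $s\le0$.} Here $0<\gamma\le1/2$. Take $b=b_*$. Then $G=\mu N^{\gamma-1}v(t)V(\theta,I,z_*)$, so $\|u\|_1\le CN^{-1/2}$, and
$$
f(t,\varphi)=-\mu\sum_{m\ne0}g_m(z_*)e^{im\varphi}\int_0^{Nt}\tau^{\gamma-1}e^{im\omega\tau}\,d\tau .
$$
The integrals are bounded uniformly in $m$, $N$ and $t$. For $t=1$ their moduli tend to $\Gamma(\gamma)(|m|\omega)^{-\gamma}$ as $N\to\infty$. Since $|g_m|\le Ce^{-4w|m|}$ and $g_{m_1}(z_*)\neq0$, we obtain (\ref{kick}).

\vskip0.1cm\noindent{\it The case $s>0$: the substitution.} Let $l_N$ be the least $l\ge0$ with $L\Lambda^{l+1}>\omega N/4$, so that $\Lambda^{l_N}\asymp N$. Let $e_j$ be the unit vector of the coordinate $b_j$, and put
$$
b=b_*+\mu N^{s-3/2}\sum_{l<l_N}v_l\,e_j,\qquad r=\mu N^{s-3/2}\sum_{l\ge l_N}v_l .
$$
Then $\tilde p=b+re_j$. We have
\begin{equation}\label{vl}
|v_l^{(k)}|\le C\Lambda^{l(k-s)},\qquad k=0,1,2.
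\end{equation}
Also $N^{s-3/2}\le C\Lambda^{l(s-3/2)}$ for $l<l_N$, because $s\le3/2$. It follows that
$$
|b-b_*|+|\dot b|\le C\mu,\qquad|\ddot b|\le C\mu N^{1/2},\qquad|r|\le C\mu N^{-3/2}.
$$
Thus $z=(b,\dot b/N)$ satisfies $|z-z_*|+|\dot z|\le C\mu$ and $z(0)=z(1)=z_*$. For small $\mu$, Lemma~3 applies and gives
$$
G=N^{-1}\ddot b_jG_j+N^{-1}\dot b_j^2G_{jj}+NrV,\qquad u\le CN^{-1/2}.
$$
Moreover,
\begin{equation}\label{Th}
|\dot\Theta-N\omega|+|\ddot\Theta|\le C\mu N,\qquad\dot\Theta\ge N\omega/2 .
\end{equation}
For $m\ne0$, the $m$-th Fourier coefficient of $-f(t,\cdot)$ is
\begin{equation}\label{three}
\int_0^t\big(\ddot b_j\,g_m^{(1)}(z)+\dot b_j^2\,g_m^{(2)}(z)+N^2r\,g_m(z)\big)e^{im\Theta}\,d\tau ,
\end{equation}
where $g_m^{(1)}$ and $g_m^{(2)}$ are the Fourier coefficients of $\partial_\theta G_j$ and $\partial_\theta G_{jj}$ at $I=1$. As functions of $\tau$, the three factors $g^{(1)}_m(z)$, $g^{(2)}_m(z)$, $g_m(z)$ have $C^1$ norms at most $Ce^{-4w|m|}$.

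We use two standard estimates, valid on any subinterval of $[0,1]$ for a real phase $\psi$:
\begin{align}
\Big|\int Ae^{i\psi}\Big|&\le C\|A\|_{C^1}\lambda^{-1}&&\mbox{if }|\dot\psi|\ge\lambda,\mbox{ and either }|\ddot\psi|\le C\lambda\mbox{ or }\dot\psi\mbox{ is monotone},\label{o1}\\
\Big|\int Ae^{i\psi}\Big|&\le C\|A\|_{C^1}\lambda^{-1/2}&&\mbox{if }|\ddot\psi|\ge\lambda .\label{o2}
\end{align}
The first follows from one integration by parts. The second is van der Corput's lemma, see Stein (\cite{St}, Ch.~VIII, \S1.2).

\vskip0.1cm\noindent{\it The upper bound.} Put $\psi^\pm_{l,m}(\tau)=m\Theta(\tau)\pm\Lambda^{l+\tau}$. By (\ref{Th}), for small $\mu$ we have the following alternative.

(a) If $L\Lambda^{l+1}\le|m|\omega N/4$, then $|\dot\psi^\pm_{l,m}|\ge|m|\omega N/4$ and $|\ddot\psi^\pm_{l,m}|\le C|m|N$. This is the case for all $l<l_N$.

(b) Otherwise $\Lambda^l\ge c|m|N$, and $|\ddot\psi^\pm_{l,m}|\ge L^2\Lambda^l-C\mu|m|N\ge cN$.

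\noindent We can write $\ddot v_l=\sum_\pm A_l^\pm\exp(\pm i\Lambda^{l+\tau})$ with $\|A_l^\pm\|_{C^1}\le C\Lambda^{l(2-s)}$. By (a) and (\ref{o1}), the first term of (\ref{three}) is at most
$$C\mu N^{s-3/2}N^{2-s}N^{-1}e^{-4w|m|}=C\mu N^{-1/2}e^{-4w|m|}.$$
The second term has the same bound, by (\ref{o1}) with $\psi=m\Theta$, because $\|\dot b_j^2\|_{C^1}\le C\mu N^{1/2}$. The third term equals
\begin{equation}\label{third}
\frac\mu2N^{s+1/2}\sum_{l\ge l_N}\sum_\pm\Lambda^{-ls}J^\pm_{l,m}(t),\qquad
J^\pm_{l,m}(t)=\int_0^t\chi\,g_m(z)\,e^{i\psi^\pm_{l,m}}\,d\tau .
\end{equation}
In both cases (a) and (b) we have $|J^\pm_{l,m}(t)|\le CN^{-1/2}e^{-4w|m|}$. Also $\sum_{l\ge l_N}\Lambda^{-ls}\le CN^{-s}$. So (\ref{three}) is bounded by $C\mu e^{-4w|m|}$, and $F\le C\mu$.

\vskip0.1cm\noindent{\it The lower bound.} For $m\ge1$ define $y_m$ by $L\Lambda^{y_m}=mN\omega$. By the choice of $\Lambda$ we have $y_{m_2}=y_{m_1}+1/2$. So, whatever $N$ is, for some $m\in\{m_1,m_2\}$ we can write
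$$y_m=l_*+t_0,\qquad l_*\in\mathbb Z,\quad t_0\in[1/4,3/4].$$
Fix this $m$. Then $l_*\ge l_N$ and $\Lambda^{l_*}\asymp N$.

If $l\ne l_*$, then $|l+\tau-y_m|\ge1/4$ for all $\tau\in[0,1]$. Hence, for small $\mu$, all the phases in (\ref{third}) other than $\psi^-_{l_*,m}$ satisfy $|\dot\psi|\ge c(N+\Lambda^l)$ and $|\ddot\psi|\le C(N+\Lambda^l)$. By (\ref{o1}), their total contribution to (\ref{third}) is $O(\mu N^{-1/2})$. It remains to show that $J=J^-_{l_*,m}(1)$ satisfies $|J|\ge cN^{-1/2}$.

Let $\psi=\psi^-_{l_*,m}$. We have $-\ddot\psi\asymp N$ and $\dot\psi(t_0)=O(\mu N)$. So $\dot\psi$ is monotone and vanishes at a point $t_*=t_0+O(\mu)\in[1/5,4/5]$. Put $\lambda=L^2\Lambda^{l_*+t_*}\asymp N$, and let $D\ge1$. For $|\tau-t_*|\le D\lambda^{-1/2}$ and large $N$ we have $\chi g_m(z)=g_m(z_*)+O(\mu)$ and, by (\ref{Th}),
$$
\psi(\tau)=\psi(t_*)-\tfrac12\lambda(\tau-t_*)^2+O(\mu D^2+D^3N^{-1/2}).
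$$
On the two remaining intervals $|\dot\psi|\ge cD\lambda^{1/2}$, and (\ref{o1}) applies. Therefore
$$
\lambda^{1/2}e^{-i\psi(t_*)}J=g_m(z_*)\int_{-D}^De^{-iy^2/2}\,dy+O\big(D^{-1}+\mu D^3+D^4N^{-1/2}\big).
$$
The modulus of the last integral tends to $\sqrt{2\pi}$ as $D\to\infty$, and $g_m(z_*)\ne0$. We fix $D$ large. Then $|J|\ge cN^{-1/2}$ for all small $\mu$ and large $N$. So the $m$-th Fourier coefficient of $f(1,\cdot)$ has modulus at least $c\mu$.\qed

\head{Proof of Proposition 1.} Take $d=\mu^2$ and apply Lemma~2, with $I_0=1$, to the system of Lemma~5. We have $\eta\le C\mu$ and $\zeta\le CN^{-1/2}$. At $t=0$ and $t=1$, formulas (\ref{loc}) and (\ref{nu}) give
$$\nu-N=\frac n{n+2}\,\rho+O(\rho^2/N).$$
Thus $|\nu(0)-N|\le d$ implies $|\rho_0|\le4\mu^2$ for large $N$. If $\mu$ is small and $N$ is large, Lemma~2 shows that the solution exists on $[0,1]$ with $|I-1|\le w$. Hence $E\asymp N^{2+2/n}$.

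Property 1), with $\vartheta_N=\Theta(1)$, follows from (\ref{m1}). Let $\theta_N^+$ and $\theta_N^-$ be points of maximum and minimum of $f(1,\cdot)$. For $\theta(0)=\theta_N^\pm$ modulo $2\pi$, estimates (\ref{m2}) and (\ref{kick}) give
$$c\mu-C(\mu^2+N^{-1/2})\le\pm\rho(1)\le C .$$
This proves 2) if $\mu$ is small and $N\ge N_0(\mu)$.\qed

\vskip0.2cm\noindent We can now build the unbounded solution. The argument is an instance of the method of stretching along paths, see Papini and Zanolin \cite{PZ}.

\head{Proof of Theorem 3.} Fix $\mu,d,N_0$ as in Proposition~1, with $N_0>d$, and with $|\mu v|\le1/2$ if $s>0$. Choose $T>1$ such that
\begin{equation}\label{T}
2d\omega(T-1)\ge4\pi+2 .
\end{equation}
Let $p$ be the $T$-periodic function equal to $\mu v$ on $(0,1]$ and to $0$ on $(1,T]$. For the solutions considered in Proposition~1 we have
$$\nu(T)=\nu(1),\qquad\theta(T)=\theta(1)+(T-1)\omega\nu(1).$$
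Call a continuous path in the $(\theta,\nu)$-plane an {\it $N$-path} if it lies in the strip $|\nu-N|\le d$ and the range of $\theta$ on it is a closed interval of length $2\pi$.

We claim that, if $N\ge N_0$ and $|N'-N|\le d$, then every $N$-path has a subpath which the time-$T$ map sends to an $N'$-path. Indeed, on an $N$-path the angle takes both values $\theta_N^\pm$ modulo $2\pi$. By property 2), $\nu(1)$ takes on it a value $\ge N'+d$ and a value $\le N'-d$. So there is a subpath on which $|\nu(1)-N'|\le d$ and at whose ends $\nu(1)$ equals $N'-d$ and $N'+d$. By property 1), the values of $\theta(1)$ at these ends differ by at most $2\pi+2$. By (\ref{T}), those of $\theta(T)$ differ by at least $2\pi$. On a suitable smaller subpath the range of $\theta(T)$ has length exactly $2\pi$, which proves the claim.

Let $N_k=N_0+kd$ and start from any $N_0$-path. By induction we find nested compact intervals of its parameter such that the time-$kT$ map is defined on the $k$-th interval and sends it to an $N_k$-path. A common point of these intervals gives a solution on $[0,\infty)$ with
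$$|\nu(kT)-N_k|\le d\qquad\mbox{for all }k\ge0.$$
By Proposition~1 we have $E\asymp N_k^{2+2/n}$ on $[kT,(k+1)T]$, that is $E(t)\asymp(1+t)^{2+2/n}$.

To obtain period $1$, observe that $T^{1/n}x(Tt)$ solves (\ref{one}) with the coefficient $T^{2-\gamma}p(Tt)$, which we call $p$ again. If $j=2n+1$, then $\gamma=2$ and $|p|\le1/2$.

It remains to check the regularity of $p$. If $s>0$, then (\ref{vl}) gives, for $|y|\le1$,
$$
|p(t+y)-2p(t)+p(t-y)|\le C\sum_{l\ge0}\min\{\Lambda^{-ls},y^2\Lambda^{l(2-s)}\}\le C|y|^s ,
$$
so $p\in C_*^s$. Parseval's identity for the left hand side, with $y=1/(4\lambda)$, yields $\sum_{\lambda<k\le2\lambda}|\hat p(k)|^2\le C\lambda^{-2s}$, and hence $[p]_\gamma<\infty$. If $s\le0$, then (\ref{v2}) gives $|\hat p(k)|\le Ck^{-\gamma}$, so again $[p]_\gamma<\infty$. In this case $p\in L^q$ for $q<1/(1-\gamma)=q_j$.\qed

\head{Remark 2.} {\it The same proof works for every sequence $N_k\ge N_0$ with $|N_{k+1}-N_k|\le d$. Thus the equation of Theorem~3 also has solutions with $\liminf E<\limsup E=\infty$, and solutions which escape as slowly as we please.}

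\vskip0.3cm\noindent Theorems~2 and~3 together answer the question of Dieckerhoff and Zehnder. Below, for integer $\alpha$, $C^\alpha$ is the space of $\alpha$ times continuously differentiable functions.

\head{Corollary 2.} {\it Let $n\ge1$ and $0\le j\le2n+1$. Consider (\ref{one}) with $1$-periodic $p$, where $1+p>0$ if $j=2n+1$.

1) Let $\alpha\ge0$. All solutions are bounded for every $p\in C^\alpha$ if and only if $\alpha>s_j$ or $\alpha=s_j\in\{0,1\}$. In particular, continuity of $p$ is sufficient if and only if $j\le1+n/2$.

2) Let $1\le q\le\infty$ and $j\le2n$. All solutions are bounded for every $p\in L^q$ if and only if
$$\frac{j-1}n\le\min\Big\{\frac12,\ 1-\frac1q\Big\}.$$}
\noindent{\bf Proof.} For $j\le1$ both conditions hold, and Corollary~1 requires only that $p$ be integrable. Let $j\ge2$.

We have $C^\alpha\subset H^{s_j}$ if $\alpha>s_j$, and also if $\alpha=s_j$ is an integer. In these cases Corollary~1 gives boundedness. In the remaining cases $s_j>0$ and $C_*^{s_j}\subset C^\alpha$, so Theorem~3 gives an unbounded solution. This proves 1).

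The inequality in 2) means that $j\le1+n/2$ and $q\ge q_j$, and then Corollary~1 applies. If it fails, then either $s_j>0$, or $s_j\le0$ and $q<q_j$. In both cases the coefficient of Theorem~3 belongs to $L^q$.\qed

\begin{thebibliography}{99}
\bibitem{Chi} B.V. Chirikov, A universal instability of many-dimensional oscillator systems, Phys. Rep. 52 (1979), 263--379.
\bibitem{DD} J. de Simoi and D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, Chaos 22 (2012), 026124.
\bibitem{DZ} R. Dieckerhoff and E. Zehnder, Boundedness of solutions via the twist-theorem, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 79--95.
\bibitem{Hor} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, Ark. Mat. 11 (1973), 1--11.
\bibitem{LL} S. Laederich and M. Levi, Invariant curves and time-dependent potentials, Ergodic Theory Dynam. Systems 11 (1991), 365--378.
\bibitem{LY} M. Levi and J. You, Oscillatory escape in a Duffing equation with a polynomial potential, J. Differential Equations 140 (1997), 415--426.
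\bibitem{Lit} J.E. Littlewood, Some Problems in Real and Complex Analysis, Heath, Lexington, 1968.
\bibitem{Liu} B. Liu, Boundedness for solutions of nonlinear Hill's equations with periodic forcing terms via Moser's twist theorem, J. Differential Equations 79 (1989), 304--315.
\bibitem{Loud} W.S. Loud, Periodic solutions of a perturbed autonomous system, Ann. of Math. 70 (1959), 490--529.
\bibitem{MN} O. Makarenkov and P. Nistri, Periodic solutions for planar autonomous systems with nonsmooth periodic perturbations, J. Math. Anal. Appl. 338 (2008), 1401--1417.
\bibitem{Mal} I.G. Malkin, On Poincar\'e's theory of periodic solutions, Prikl. Mat. Meh. 13 (1949), 633--646 (in Russian).
\bibitem{Mel} V.K. Melnikov, On the stability of a center for time-periodic perturbations, Trudy Moskov. Mat. Obshch. 12 (1963), 3--52 (in Russian).
\bibitem{Mor} G.R. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976), 71--93.
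\bibitem{Mos} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.
\bibitem{PZ} D. Papini and F. Zanolin, Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells, Fixed Point Theory Appl. (2004), 113--134.
\bibitem{SM} C.L. Siegel and J.K. Moser, Lectures on Celestial Mechanics, Springer, Berlin, 1971.
\bibitem{St} E.M. Stein, Harmonic Analysis, Princeton University Press, Princeton, 1993.
\bibitem{W} Y. Wang, Unboundedness in a Duffing equation with polynomial potentials, J. Differential Equations 160 (2000), 467--479.
\bibitem{WY} Y. Wang and J. You, Boundedness of solutions in polynomial potentials with $C^2$ coefficients, Z. Angew. Math. Phys. 47 (1996), 943--952.
\bibitem{Y1} X. Yuan, Invariant tori of Duffing-type equations, J. Differential Equations 142 (1998), 231--262.
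\bibitem{Y2} X. Yuan, Lagrange stability for Duffing-type equations, J. Differential Equations 160 (2000), 94--117.
\bibitem{Y3} X. Yuan, Boundedness of solutions for Duffing equation with low regularity in time, Chinese Ann. Math. Ser. B 38 (2017), 1037--1046.
\end{thebibliography}

\end{document}
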